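\documentclass{amsart}
\usepackage{amsmath,amssymb}

\title[The tropical Prym map in genus six]{The degree of the tropical Prym map in genus six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{2020 Mathematics Subject Classification:} Primary 14T20, Secondary 14H40, 11H55, 05C22}
\keywords{Tropical geometry, Prym varieties, double covers of graphs, quadratic forms}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\tG}{\widetilde\Gamma}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
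\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\begin{abstract}
We prove the tropical counterpart of the theorem of Donagi and Smith: the Prym map from double covers of tropical curves of genus six to tropical abelian fivefolds has degree $27$. We also determine all local multiplicities. A general fibre consists of $27$ distinct covers, except over the Voronoi domain of one perfect form, where it consists of $21$ covers, six of which count twice. As a consequence, every positive definite integral lattice of rank at most five is the Prym lattice of a double cover of finite graphs. This fails in rank six.
\end{abstract}

\maketitle

\section{Introduction}

An \'etale double cover of a curve of genus $g$ determines a principally polarized abelian variety of dimension $g-1$, its Prym variety. The resulting map $\cR_g\to\cA_{g-1}$ is dominant exactly for $g\le6$, see \cite{Bea77}. For $g=6$ both spaces have dimension $15$. Donagi and Smith proved that the map then has degree $27$ \cite{DS81}, and Donagi showed that its monodromy is that of the lines on a cubic surface \cite{Don92}.

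In tropical geometry, a curve is a metric graph, and a principally polarized abelian variety is a lattice with a positive definite real quadratic form. Jensen and Len defined the Prym variety of a tropical double cover \cite{JL18}, and Len and Ulirsch identified it with the skeleton of the algebraic Prym variety \cite{LU21}. The same quadratic forms govern the extension of the Prym map to toroidal compactifications \cite{ABH02,CGHL17}. Several classical results now have tropical versions. Len and Zakharov computed the degree of the Abel--Prym map \cite{LZ22}, and R\"ohrle and Zakharov developed the $n$-gonal constructions \cite{RZ25} and described the Prym variety in terms of a matroid \cite{RZ23}.

To our knowledge, the general fibre of the tropical Prym map in genus six has not been determined. The comparison of skeleta does not settle this question. Different algebraic covers could have the same tropicalization, and a tropical preimage could fail to lift to a given algebraic fibre.

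We answer the question in Theorem \ref{thm-main}. If each cover is counted with a lattice index, a general tropical abelian fivefold has $27$ preimages. The index equals one for every combinatorial type that occurs, with a single exception: it equals two for the cover of the Petersen graph by the Desargues graph. The Prym varieties of this type fill the Voronoi domain of one of the three perfect quinary forms of Korkine and Zolotareff \cite{KZ77}. A general fibre has $21$ points over this domain and $27$ points elsewhere.

Since $27$ is odd, there is always a preimage of index one. This has an arithmetic consequence, Theorem \ref{thm-integral}: every positive definite integral lattice of rank at most five is the Prym variety of a cover with \emph{integer} edge lengths. Dominance of the algebraic Prym map only gives rational lengths, because a preimage of an abelian variety over a valued field may require a ramified extension. Our result gives a graph structure to a classical theorem of Mordell and Ko \cite{Ko37}, by which such a form is a sum of squares of integral linear forms. (We do not recover their bound on the number of squares.)

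The proof has a combinatorial and an algebraic part. We compute the indices by contracting short cycles. To find their sum, we match the tropical fibre with the extensions of a monomial valuation from the function field of $\cA_5$ to that of $\cR_6$, and apply the theorem of Donagi and Smith. Comparing degrees through lattice indices is a known principle, used for subvarieties of tori in \cite{ST08} and for Hurwitz spaces in \cite{CMR16}. A count of the same kind, for tropical morphisms to trees, is due to Draisma and Vargas \cite{DV21}.

Section 2 introduces double covers and their multiplicities and treats the exceptional type. In Section 3 we state the main theorem and derive the result on integral lattices. We then compute the multiplicities, set up the valuations, and conclude the proof.

\section{The moduli space of tropical double covers}

We refer to \cite{ACP15,JL18,LU21} for background. A \emph{tropical curve} of genus $g$ is a connected finite graph $\Gamma$ with edge lengths $\ell_e>0$ and vertex weights $w(p)\in\ZZ_{\ge0}$ such that $b_1(\Gamma)+\sum w(p)=g$. We assume that it is stable, so vertices of weight zero have valence at least three. Then $\Gamma$ has at most $3g-3$ edges. Equality holds exactly if all vertices have valence three and weight zero, and in this case we call $\Gamma$ \emph{trivalent}.

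\begin{definition}
A \emph{double cover} of $\Gamma$ is a connected weighted metric graph $\tG$ with an involution $\iota$ that reverses no edge and has quotient graph $\Gamma$. Vertices and edges fixed by $\iota$ are called \emph{dilated}. A dilated edge has half the length of its image. A dilated vertex $\tilde p$ over $p$, with $d$ dilated half-edges, satisfies
\[
2w(\tilde p)-2=2\bigl(2w(p)-2\bigr)+d.
\]
All other edges and vertices have the length or weight of their image. The cover is \emph{free} if nothing is dilated.
\end{definition}

By the displayed equation, a cover of a trivalent curve is free as soon as no edge is dilated. Forgetting the lengths gives the \emph{type} of a cover. If some lengths tend to zero, we contract those edges and their preimages, adjust the weights so that the genus is preserved, and obtain another double cover. In this way the finitely many cones of covers of genus $g$ curves glue to the moduli space $\cR_g^{\trop}$.

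\begin{definition}
The \emph{Prym lattice} of a double cover is $\Lambda=(1-\iota)H_1(\tG,\ZZ)$. For each undilated edge $e$ of $\Gamma$ choose an oriented lift, and let $x_e$ be its coefficient in $x\in\Lambda$. The \emph{Prym variety} is $\Lambda$ with the positive definite form
\[
Q_\ell(x,y)=\sum_{e\text{ undilated}}\ell_e\,x_ey_e .
\]
We write $N=\operatorname{Hom}(\Lambda,\ZZ)$, and $v_e\in N$ for the functional $x\mapsto x_e$.
\end{definition}

The form $Q_\ell$ is half of the length pairing on $\tG$. For free covers this is the principally polarized Prym variety of \cite{JL18,LU21}. For dilated covers several lattices are in use, and ours is the one that is continuous under contraction. Indeed, a contraction is surjective on $H_1(\tG,\ZZ)$, hence on Prym lattices. So if $\ell\ge0$ and $Q_\ell$ is still definite, then $(\Lambda,Q_\ell)$ is the Prym variety of the contracted cover.

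\begin{lemma}\label{lem-closed}
Fix a type whose Prym lattice has rank $n$. Let $Q_k\to Q$ be positive definite forms on $\ZZ^n$, where each $Q_k$ is isomorphic to the Prym variety of a cover of this type. Then $Q\cong Q_\ell$ for some $\ell\ge0$.
\end{lemma}

\begin{proof}
Write $Q_k=g_k^*Q_{\ell^k}$ with isomorphisms $g_k\colon\ZZ^n\to\Lambda$. If $v_e\ne0$, then $v_e(g_kb)\neq0$ for some standard basis vector $b$, so $\ell^k_e\le Q_k(b,b)$. The other lengths do not matter. We may therefore assume that $\ell^k$ converges to some $\ell\geq0$. Since $\det Q_\ell=\lim\det Q_k>0$, the form $Q_\ell$ is definite. Hence the $g_k$ are bounded, and they are constant along a subsequence.
\end{proof}

Now let the cover be free, and let $E$ be the edge set of $\Gamma$. Weights play no role in the rest of this section. A cycle of $\Gamma$ is \emph{even} if it lifts to a closed path and \emph{odd} otherwise. Parity is additive on $H_1(\Gamma,\FF_2)$. In particular, one of the three cycles of a theta subgraph is always even.

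For a free cover, $\Lambda$ consists of all anti-invariant integral cycles and has rank $b_1(\Gamma)-1$. To see this, contract a spanning tree, so that $\tG$ has two vertices, and orient the chosen lifts of all odd loops from the first to the second. Then a combination $c$ of the chosen lifts is a cycle if and only if $(1-\iota)c$ is. Thus $\Lambda\subset\ZZ^E$ is the lattice of \emph{flows} of a signed graph \cite{Zas82}. It is cut out by one equation $\sum\pm x_e=0$ for each vertex, summed over the half-edges at that vertex. It is saturated, so the $v_e$ generate $N$.

\begin{lemma}\label{lem-flows}
For a free cover the following hold.
\begin{enumerate}
\item An even cycle is the support of a flow with values $\pm1$.
\item A subgraph with more edges than vertices carries a nonzero flow.
\item Suppose a subgraph contains exactly one cycle, and this cycle is odd. Then it carries no nonzero element of $\Lambda/p\Lambda\subset\FF_p^E$, for any prime $p$.
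\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply $1-\iota$ to a lift of the cycle. For (2), count equations. In (3), the vertex equations force an element $x$ to be supported on the cycle, and going once around gives $x=-x$. This settles odd $p$. Modulo $2$, the flow $(1-\iota)c$ is the projection of $c$ to $H_1(\Gamma,\FF_2)$, which is even. So it is not the odd cycle.
\end{proof}

\begin{definition}\label{def-mult}
A free cover is \emph{square of rank $n$} if $\Lambda$ has rank $n$ and $|E|=n(n+1)/2$. Its \emph{multiplicity} is $m=|\det\mu|$, where
\[
\mu\colon\Sym^2\Lambda\longrightarrow\ZZ^E,\qquad xy\longmapsto(x_ey_e)_{e\in E}.
\]
We write $m(\Gamma)$ when the cover is understood.
\end{definition}

Free covers of trivalent curves of genus six are square of rank five. The transpose of $\mu$ is the map $\ell\mapsto Q_\ell$ from $\ZZ^E$ to the lattice of integral symmetric bilinear forms on $\Lambda$. So $m\ne0$ if and only if the squares $v_e^2$ are linearly independent. We can also view $\Sym^2\Lambda$ as the group of integer-valued quadratic forms $q$ on $N$, and then $\mu(q)=(q(v_e))_e$. A prime $p$ divides $m$ if and only if some nonzero quadratic form on $N/pN$ vanishes at all the $v_e$.

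\begin{example}\label{ex-desargues}
The \emph{Desargues type} is the bipartite double cover of the Petersen graph. We use the following classical model. A \emph{syntheme} is a partition of $\{1,\dots,6\}$ into three pairs. A \emph{total} is a set of five synthemes containing all $15$ pairs. There are six totals, and $S_6$ permutes them transitively. Fix one. Each pair lies in two of the ten remaining synthemes, and with these synthemes as vertices and the pairs as edges we obtain the Petersen graph.

For the bipartite double cover all signs in the vertex equations can be taken positive. Hence $v_{ij}\mapsto\epsilon_i+\epsilon_j$ defines a map $N\to\ZZ^6/\ZZ(1,\dots,1)$, where the $\epsilon_i$ are the standard basis vectors. Its image has rank five, so it identifies $N$ with the classes of even coordinate sum. In particular,
\begin{equation}\label{eq-syntheme}
v_{ij}+v_{kl}+v_{rs}=0
\end{equation}
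for all $15$ synthemes, including those of the total.

Let $q_0$ be $3/4$ times the squared length of the orthogonal projection to $(1,\dots,1)^\perp$. It takes values at least $3/2$ on nonzero classes whose coordinate sum is divisible by six. On the remaining classes its minimum is $1$, attained exactly at the $\pm v_{ij}$. This is the perfect form of \cite{KZ77} that is now denoted by $A_5^{+3}$. We write $\cK$ for the set of Prym varieties of covers of Desargues type. It is the open Voronoi domain of $q_0$, taken up to isomorphism.
\end{example}

\begin{lemma}\label{lem-desargues}
The Desargues type has multiplicity $2$.
\end{lemma}

\begin{proof}
Let $P$ be the group of rational quadratic forms $q$ on $N$ with all $q(v_{ij})\in\ZZ$. It suffices to show that $\Sym^2\Lambda$ has index two in $P$. Then $P$ is finitely generated, so $\mu$ is injective and extends to an isomorphism $P\cong\ZZ^E$.

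For $q\in P$ put $b(x,y)=q(x+y)-q(x)-q(y)$. The form $q$ is integer-valued if and only if $b$ is integral on the generators $v_{ij}$. By \eqref{eq-syntheme}, $b(v_{ij},v_{kl})\in\ZZ$ for disjoint pairs. Let $t(i;j,k)$ be the class of $b(v_{ij},v_{ik})$ in $\QQ/\ZZ$. Pairing $v_{ij}$ with $v_{ik}+v_{jl}+v_{rs}=0$ gives
\[
t(i;j,k)=-t(j;i,l)\qquad\text{for all distinct }i,j,k,l.
\]
So $t(i;j,k)$ does not depend on $k$, and by symmetry it does not depend on $j$. Call it $t_i$. From $t_i=-t_j$ for all $i\ne j$ we see that the $t_i$ are equal and that $2t_i=0$. The index is therefore at most two. It equals two because $q_0\in P$ has $b(v_{12},v_{13})=1/2$.
\end{proof}

\section{The Prym map}

\begin{definition}
The \emph{tropical Prym map} sends a point of $\cR_g^{\trop}$ to its Prym variety. A \emph{tropical abelian fivefold} is a lattice of rank five with a positive definite real symmetric bilinear form $Q$. It is \emph{general} if the $15$ entries $Q_{ij}$, $i\le j$, of a Gram matrix are linearly independent over $\QQ$.
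\end{definition}

Covers are counted up to isomorphism throughout.

\begin{thm}\label{thm-main}
Let $Q$ be a general tropical abelian fivefold, and let $F_Q\subset\cR_6^{\trop}$ be the set of covers with Prym variety $Q$.
\begin{enumerate}
\item All elements of $F_Q$ are free covers of trivalent curves. Their multiplicities are positive and add up to $27$.
\item If $Q\notin\cK$, then $F_Q$ consists of $27$ covers of multiplicity one.
\item If $Q\in\cK$, then $F_Q$ consists of $15$ covers of multiplicity one and six covers of Desargues type.
\end{enumerate}
\end{thm}

Before proving the theorem we apply it to special forms. We call $Q$ \emph{integral} if its Gram matrix has integer entries.

\begin{thm}\label{thm-integral}
Let $1\le n\le5$. Every positive definite form $Q$ on $\ZZ^n$ is the Prym variety of a double cover of a tropical curve of genus $n+1$ without dilated edges. If $Q$ is integral, all edge lengths can be chosen to be integers.
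\end{thm}

After subdividing the edges, the last assertion reads as follows. Every positive definite integral lattice of rank at most five is isomorphic to $(1-\iota)H_1(G,\ZZ)$, with half the standard inner product, for a finite connected graph $G$ and an involution $\iota$ acting freely on its edges.

\begin{proof}
Let $n=5$. Approximate $Q$ by general forms. By Theorem \ref{thm-main}, each of them has a preimage of multiplicity one, and we may assume that all these preimages have the same type. Lemma \ref{lem-closed} gives $Q\cong Q_\ell$ with $\ell\ge0$. The map $\ell\mapsto Q_\ell$ is unimodular for this type, so $\ell$ is integral if $Q$ is. Now contract the edges of length zero.

Let $n<5$ and let $Q$ be integral. By descending induction, $Q\oplus\langle1\rangle$ comes from a cover of a curve of genus $n+2$ with integer lengths and no dilated edges. A generator $x$ of the second summand has norm one. So $x=(1-\iota)\tilde e$ for an oriented edge $\tilde e$ of length one. We also have $x=(1-\iota)c$ for a cycle $c$. The chain $\tilde e-c$ is invariant, and it lies in the image of $1+\iota$ because no edge is dilated. Hence $\partial\tilde e$ lies in the image of $1+\iota$ as well. This is impossible for a difference of two distinct vertices, so $\tilde e$ is a loop. Deleting $\tilde e$ and $\iota\tilde e$ and stabilizing gives a cover of a curve of genus $n+1$ whose Prym variety is $x^\perp\cong Q$.

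Rational forms are obtained by scaling, and real forms by Lemma \ref{lem-closed}.
\end{proof}

\begin{remark}
The bound on $n$ is sharp. For $n\ge6$, covers of curves of genus $n+1$ depend on $3n<n(n+1)/2$ parameters. Moreover, the root lattice $E_6$ is not a sum of squares of integral linear forms \cite{Mor37}. So it is not the Prym variety of a cover with integer lengths, whatever the genus.
\end{remark}

\subsection{The multiplicities}

For a cycle $C$ of $\Gamma$, let $\Gamma/C$ be the graph obtained by contracting it. Let $\Gamma\setminus C$ be obtained by deleting its edges and keeping all vertices. If $C$ is even, a free cover of $\Gamma$ induces a free cover of $\Gamma/C$.

\begin{lemma}\label{lem-contract}
Consider a square cover of rank $n$ with $m(\Gamma)\ne0$.
\begin{enumerate}
\item Every cycle with fewer than $n$ edges is odd.
\item If $C$ is an even cycle with $n$ edges, every component of $\Gamma\setminus C$ contains exactly one cycle, and this cycle is odd.
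\item If in addition $\Gamma\setminus C$ is connected, then $m(\Gamma)=m(\Gamma/C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be an even cycle and let $x$ be its flow. If a nonzero flow $y$ vanishes on $C$, then $\mu(xy)=0$, which contradicts $m\neq0$. Such a $y$ exists if $C$ has fewer than $n$ edges. This proves (1).

If $C$ has $n$ edges, then $\Gamma\setminus C$ has as many edges as vertices, and it carries no nonzero flow. So (2) follows from Lemma \ref{lem-flows}.

If $\Gamma\setminus C$ is connected, Lemma \ref{lem-flows}(3) shows that the restriction $\Lambda\to\ZZ^C$ is injective modulo every prime. Hence it is an isomorphism. The Prym lattice of $\Gamma/C$ is $\Lambda/\ZZ x$, and $\mu$ maps the exact sequence
\[
0\longrightarrow x\cdot\Lambda\longrightarrow\Sym^2\Lambda\longrightarrow\Sym^2(\Lambda/\ZZ x)\longrightarrow0
\]
to $0\to\ZZ^C\to\ZZ^E\to\ZZ^{E\setminus C}\to0$. The map on the left is an isomorphism because $x$ has values $\pm1$ on $C$. The map on the right defines $m(\Gamma/C)$.
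\end{proof}

\begin{prop}\label{prop-mult}
A free cover of a trivalent curve of genus six has multiplicity $0$ or $1$, unless it is of Desargues type. If its multiplicity is nonzero, then $\Gamma$ is a simple graph.
\end{prop}

\begin{proof}
Assume $m\ne0$, so that the $v_e^2$ are independent. A loop and the edge adjacent to it would give two proportional functionals. A double edge and the two edges adjacent to it would give four functionals in a plane. Both are impossible, so $\Gamma$ is a simple cubic graph on ten vertices. By Lemma \ref{lem-contract}(1), its triangles and quadrilaterals are odd.

\medskip
\emph{Case 1: there is an even pentagon $C$.}
A chord of $C$ would be a component of $\Gamma\setminus C$ without a cycle, so there is none. Let $H$ be the subgraph induced on the other five vertices. Then $\Gamma\setminus C$ is $H$ with five pendant edges attached. Every component of $H$ contains exactly one cycle, and $H$ is simple. Hence $H$ is connected, with a unique cycle $Z$. By Lemma \ref{lem-contract}, $m(\Gamma)=m(\Gamma_1)$ for $\Gamma_1=\Gamma/C$. Let $a$ be the new vertex of $\Gamma_1$. The rank is now four, so cycles of length at most three in $\Gamma_1$ are odd.

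We choose a path $u_1u_2u_3$ in $H$ which extends to an even quadrilateral $C_1=au_1u_2u_3$. If $H=Z$, take three consecutive vertices. The quadrilateral is then the sum of two odd triangles.

Otherwise $H$ has a leaf, and each leaf is joined to $a$ by two edges. The neighbour of a leaf cannot be joined to $a$, since this would create a theta subgraph with cycles of lengths $2,3,3$. So $H$ is a quadrilateral with one leaf, or a triangle with leaves at two of its vertices. Let $u_1$ be a leaf and $u_2$ its neighbour, and let $u_3$ be a neighbour of $u_2$ on $Z$ that is joined to $a$. The two edges from $u_1$ to $a$ form an odd cycle, so one of them makes $C_1$ even.

In all cases $C_1$ contains an edge of $Z$. So every cycle of $\Gamma_1\setminus C_1$ passes through $a$, and this graph is connected by Lemma \ref{lem-contract}(2). We obtain $m(\Gamma_1)=m(\Gamma_2)$ for $\Gamma_2=\Gamma_1/C_1$.

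In all cases the two remaining vertices of $H$ are adjacent. Thus $\Gamma_2$ consists of the edge between them, a double edge from each of them to $a$, and a loop at $a$. The rank is three, so the double edges are odd cycles, and one of the triangles is even. Deleting the edges of this triangle leaves a connected graph. Contracting it gives a square cover of rank two of a graph with one vertex and three odd loops. Its Prym lattice has the basis $(1,0,-1)$, $(0,1,-1)$, with products $(1,0,1)$, $(0,1,1)$ and $(0,0,1)$. Hence $m=1$.

\medskip
From now on all cycles of length at most five are odd. This excludes two configurations.
\begin{itemize}
\item[(a)] There is no theta subgraph whose three cycles have length at most five.
\item[(b)] There is no planar embedding of $\Gamma$ in which all faces have length at most five. Indeed, the seven faces would be odd and would add up to zero.
\end{itemize}

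\medskip
\emph{Case 2: there is a quadrilateral $p_1p_2p_3p_4$.}
By (a) it has no chord, the third neighbours $t_i$ of the $p_i$ are distinct, and neither $t_1t_3$ nor $t_2t_4$ is an edge. The other six vertices induce a simple graph $H$ in which the $t_i$ have degree two and two vertices have degree three. So $H$ is a theta graph, or it consists of two triangles joined by an edge. In the latter case a triangle contains an edge $t_it_{i+1}$ and shares it with a quadrilateral, contradicting (a).

The three paths of the theta graph $H$ have total length seven, and by (a) one of them has length one. Suppose the lengths are $1,2,4$. After relabelling, the inner vertices of the long path are $t_1,t_2,t_3$ in this order. Then $\Gamma$ is a cube with one vertex replaced by a triangle, which contradicts (b). If the lengths are $1,3,3$, then $\Gamma$ is the pentagonal prism, again excluded by (b), or the M\"obius ladder with five rungs.

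Number the vertices on the rim of the M\"obius ladder by $\ZZ/10$, and let $f_i$ be the rim edge from $i$ to $i+1$. Let $h_i$ be the hexagon formed by $f_i,\dots,f_{i+4}$ and a rung. Since $h_i+h_{i+1}$ is a quadrilateral, we may assume that $h_i$ is even exactly for even $i$. For these $i$ let $y_i$ be the flow on $h_i$. Then $\mu(y_iy_{i+4})$ has support $\{f_{i+4}\}$, and $\mu(y_iy_{i+2})$ has support $\{f_{i+2},f_{i+3},f_{i+4}\}$. The support of $\mu(y_i^2)$ contains exactly one rung, and each rung occurs in this way. All nonzero entries are $\pm1$. So the image of $\mu$ contains successively the basis vectors of the $f_j$ with $j$ even, of the $f_j$ with $j$ odd, and of the rungs. Hence $m=1$.

\medskip
\emph{Case 3: there is a triangle $T$ but no quadrilateral.}
With suitable signs, the edges of an odd triangle and the three edges leaving it have the functionals
\begin{equation}\label{eq-triangle}
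\alpha,\quad \beta,\quad \gamma,\quad \alpha+\beta,\quad \beta+\gamma,\quad \gamma+\alpha.
\end{equation}
Over any field, a quadratic form that vanishes at these six vectors vanishes on their span.

The third neighbours $t_1,t_2,t_3$ of the vertices of $T$ are distinct and pairwise non-adjacent. Each of them is joined to two of the four remaining vertices, and these four span three edges. The three edges cannot form a star, since this would create a quadrilateral.

Suppose they form a triangle $T'$. Then $T$, $T'$ and the edges leaving them are twelve distinct edges. By \eqref{eq-triangle}, their squares lie in $\Sym^2U+\Sym^2U'$ for two three-dimensional subspaces $U,U'$ of $N\otimes\QQ$. Since $U\cap U'\ne0$, this sum has dimension at most $11$, contradicting $m\ne0$.

So the three edges form a path $u_1u_2u_3u_4$. As there is no quadrilateral, the $t_i$ are joined to the pairs $u_1u_2$, $u_3u_4$ and $u_1u_4$. Thus $\Gamma$ consists of three triangles $T_1,T_2,T_3$, an edge between any two of them, and a central vertex joined to all three.

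Let $N_i\subset N$ be generated by the functionals of the edges of $T_i$. Let $r_{ij}$ be the functional of the edge between $T_i$ and $T_j$, and let $z_i$ be that of the edge of $T_i$ which meets both edges to the other triangles. By \eqref{eq-triangle}, $N_i$ is generated by $z_i,r_{ij},r_{ik}$, and the edge from $T_i$ to the centre has functional $\pm2z_i\pm r_{ij}\pm r_{ik}$. All coefficients in the equation of the central vertex are therefore even. Dividing by two, we find that $z_1\pm z_2\pm z_3$ lies in the group $R$ generated by the $r_{ij}$. It follows that $N_i+N_j=N$ for $i\ne j$.

Let $q$ be a quadratic form on $N/pN$ that vanishes at all the $v_e$. It vanishes on each $N_i$. As $r_{ij}\in N_i\cap N_j$, this vector is isotropic and orthogonal to $N_i+N_j=N$. So $q$ descends to $N/(R+pN)$. This space is spanned by $z_1$ and $z_2$, and $q$ vanishes at $z_1$, at $z_2$ and at $z_3=\pm z_1\pm z_2$. Hence $q=0$ for every prime $p$, and $m=1$.

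\medskip
\emph{Case 4: there is no triangle and no quadrilateral.}
Then $\Gamma$ is the Petersen graph. Its pentagons generate $H_1(\Gamma,\FF_2)$, so there is only one double cover for which all of them are odd. This is the bipartite double cover.
\end{proof}

\subsection{Monomial valuations}

We write $\cR_6$ and $\cA_5$ for the coarse moduli spaces over $\CC$. A \emph{valuation} of one of their function fields is real-valued and trivial on $\CC$.

Let $w$ be a valuation of $\CC(\cR_6)$. After a finite extension the generic double cover has stable reduction. Its dual graph, with the values of the smoothing parameters of the nodes as lengths, is a point $\trop(w)\in\cR_6^{\trop}$, see \cite{ACP15,JL18}. Similarly, let $\nu$ be a valuation of $\CC(\cA_5)$. After a finite extension the generic abelian fivefold has semi-abelian reduction. Its period lattice, whose rank is the toric rank, carries the positive definite form given by the values of the periods. We denote this lattice with its form by $\trop(\nu)$.

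The next lemma is the part of the comparison theorem of Len and Ulirsch \cite{LU21} that we need. We recall the argument.

\begin{lemma}\label{lem-skeleton}
Let $\nu$ be the restriction of $w$ along the Prym map. Then $\trop(\nu)$ contains the Prym variety of $\trop(w)$ as a sublattice of finite index. The two are equal if $\trop(w)$ is free.
\end{lemma}

\begin{proof}
The Jacobian $J$ of the covering curve has period lattice $M=H_1(\tG,\ZZ)$, with the length pairing \cite{BR15}. The period lattice $M'$ of the algebraic Prym variety embeds in $M$. Its form is half the restricted one, because the polarization of $J$ restricts to twice the principal polarization. On the Prym variety $\iota$ acts as $-1$, and $1-\iota$ maps $J$ into it. So
\[
(1-\iota)M\subset M'\subset\{x\in M:\iota x=-x\}.
\]
The outer lattices have the same rank, and they coincide for a free cover.
\end{proof}

We use the following local construction. Let $x$ be a point of a smooth separated Deligne--Mumford stack over $\CC$, with automorphism group $S$, and let $X$ be the coarse space. There is an \'etale chart $(U,u)$ at $x$ on which $S$ acts fixing $u$, such that $U/S\to X$ is \'etale \cite[Lemma 2.2.3]{AV02}. Every valuation of $\CC(X)$ centred at $x$ extends to a valuation of $\CC(U)$ centred at $u$.

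\begin{lemma}\label{lem-monomial}
Let $t_1,\dots,t_d$ be local coordinates at $u$, and let $a_1,\dots,a_d>0$ be linearly independent over $\QQ$. There is a unique valuation of $\CC(U)$ centred at $u$ that takes the value $a_i$ on $t_i$. Its residue field is $\CC$. If every element of $S$ fixing it acts trivially on $U$, then its restriction to $\CC(X)$ has value group $\sum\ZZ a_i$.
\end{lemma}

\begin{proof}
Distinct monomials in the $t_i$ have distinct values. By truncating the Taylor series at high order, we see that the value of a function regular at $u$ must be the least value of a monomial occurring in it. This rule defines a valuation with residue field $\CC$ and value group $\sum\ZZ a_i$. Under the last hypothesis, its decomposition group in the Galois extension $\CC(U)/\CC(U/S)$ is trivial. So restricting to $\CC(U/S)$ preserves the value group. The same holds for the further restriction to $\CC(X)$, since $U/S\to X$ is \'etale.
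\end{proof}

\begin{prop}\label{prop-valuations}
\leavevmode
\begin{enumerate}
\item For a general tropical abelian fivefold $Q$, there is exactly one valuation $\nu_Q$ of $\CC(\cA_5)$ with $\trop(\nu_Q)\cong Q$. It has residue field $\CC$ and value group $\sum\ZZ Q_{ij}$.
\item Consider a free cover of a trivalent curve of genus six whose graph is simple and whose lengths are linearly independent over $\QQ$. It is the tropicalization of exactly one valuation of $\CC(\cR_6)$, and this valuation has value group $\sum\ZZ\ell_e$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), take a toroidal compactification of the moduli stack of principally polarized abelian fivefolds for a smooth admissible cone decomposition \cite[Theorem IV.5.7]{FC90}. The form $Q$ lies in no rational hyperplane. So it lies in the interior of a cone $\sigma$ of dimension $15$, generated by a basis $B_1,\dots,B_{15}$ of the lattice of integral symmetric matrices. Write $Q=\sum a_iB_i$. The $a_i$ are positive and linearly independent over $\QQ$, and $\sum\ZZ a_i=\sum\ZZ Q_{ij}$.

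The cone $\sigma$ corresponds to a boundary point whose automorphism group $S$ is the stabilizer of $\sigma$ in $\GL_5(\ZZ)$. Equations $t_i$ of the $15$ boundary branches are local coordinates there. The valuations whose form is equivalent to an interior point of $\sigma$ are those centred at this point, and the form of such a valuation $\nu$ is $\sum\nu(t_i)B_i$. Thus $\trop(\nu)\cong Q$ if and only if $\nu(t_i)=a_i$ for all $i$, up to the action of $S$. An element of $\GL_5(\ZZ)$ that fixes the general form $Q$ fixes all symmetric matrices. It is therefore $\pm1$ and acts trivially on the chart. Lemma \ref{lem-monomial} now gives (1).

For (2), there is a unique stable curve with the given trivalent dual graph, and the cover of graphs defines an \'etale double cover of it. Any valuation with the prescribed tropicalization is centred at this point of the compactified moduli stack of double covers \cite{Bea77,FL10}. \'Etale covers deform uniquely with the curve. So the $15$ smoothing parameters are local coordinates, and the automorphism group acts through the automorphisms of the graph that preserve the cover. The lengths are distinct, so an automorphism preserving them fixes every edge. It is then the identity, because the graph is simple and cubic. We conclude again by Lemma \ref{lem-monomial}.
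\end{proof}

\subsection{The proof of Theorem \ref{thm-main}}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Consider a point of $\cR_6^{\trop}$ whose Prym variety is a sublattice of finite index in $Q$. The $15$ rationally independent numbers $Q_{ij}$ lie in the $\QQ$-span of the lengths of its undilated edges. Hence there are $15$ such edges, and their lengths are rationally independent. So the curve is trivalent and the cover is free. The composition
\begin{equation}\label{eq-values}
\Sym^2\Lambda\xrightarrow{\ \mu\ }\ZZ^E\xrightarrow{\ \sim\ }\sum_e\ZZ\ell_e,\qquad xy\longmapsto Q_\ell(x,y),
\end{equation}
is injective, so $m\ne0$. By Proposition \ref{prop-mult} the graph is simple. In particular, all this applies to the elements of $F_Q$.

We claim that $w\mapsto\trop(w)$ is a bijection from the set of extensions of $\nu_Q$ to $\CC(\cR_6)$ onto $F_Q$. Let $w$ be an extension. By Lemma \ref{lem-skeleton} and the previous paragraph, $\trop(w)$ is free, and then the same lemma gives $\trop(w)\in F_Q$. Conversely, by Proposition \ref{prop-valuations}(2), an element of $F_Q$ equals $\trop(w)$ for exactly one valuation $w$. The restriction of $w$ to $\CC(\cA_5)$ has tropicalization $Q$ by Lemma \ref{lem-skeleton}. So it equals $\nu_Q$ by Proposition \ref{prop-valuations}(1). This proves the claim.

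By Proposition \ref{prop-valuations}, the ramification index of $w$ over $\nu_Q$ is the index of the image of \eqref{eq-values}. This is the multiplicity of $\trop(w)$. The residue field of $\nu_Q$ is $\CC$, so all residue degrees are one. In residue characteristic zero, the sum over all extensions of ramification index times residue degree equals the degree of the field extension \cite[Section 3.3]{EP05}. By the theorem of Donagi and Smith \cite{DS81},
\[
[\CC(\cR_6):\CC(\cA_5)]=27.
\]
This proves (1). Together with Proposition \ref{prop-mult} it also gives (2).

For (3), by Lemma \ref{lem-desargues} it remains to show that a general $Q\in\cK$ has exactly six preimages of Desargues type. Write $Q=\sum\ell_{ij}v_{ij}^2$ as in Example \ref{ex-desargues}. Each of the six totals defines a cover with these functionals and lengths. The six covers are pairwise non-isomorphic, because the lengths are distinct.

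Any other preimage of Desargues type gives an expression $Q=\sum\ell'_e(v'_e)^2$. Here the $\pm v'_e$ are the minimal vectors of a form $q'_0$ on $N$ isomorphic to $q_0$. We use Voronoi's argument \cite{Vor08}. Pairing $Q$ with $q_0$ and with $q'_0$ gives
\[
\sum\ell_{ij}=\sum\ell'_e\,q_0(v'_e)\ \ge\ \sum\ell'_e=\sum\ell_{ij}\,q'_0(v_{ij})\ \ge\ \sum\ell_{ij}.
\]
So every $v'_e$ is minimal for $q_0$. The edges are therefore labelled by the pairs $ij$, and their lengths are the $\ell_{ij}$, since the $v_{ij}^2$ are independent. The functionals at a vertex satisfy a relation with coefficients $\pm1$. This forces $|b|=1$ between any two of them, where $b$ is the polar form of $q_0$. As $b=1/2$ for overlapping pairs, every vertex is a syntheme. The ten vertices contain each pair twice, so the other five synthemes form a total. Hence the cover is one of the six above.
\end{proof}

The proof also shows how the configuration of the $27$ lines appears in the tropical fibre.

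\begin{cor}
For general $Q$, tropicalization maps the geometric generic fibre of the algebraic Prym map, identified with the $27$ lines on a cubic surface, onto $F_Q$. This map is bijective if $Q\notin\cK$. If $Q\in\cK$, it identifies exactly the six pairs of opposite lines of a double-six.
\end{cor}

\begin{proof}
The Galois group of the normal closure of $\CC(\cR_6)/\CC(\cA_5)$ is the Weyl group $W(E_6)$, acting on the geometric generic fibre as on the $27$ lines \cite{Don92}. Fix an extension of $\nu_Q$ to the normal closure, with decomposition group $D$. The orbits of $D$ correspond to the extensions of $\nu_Q$ to $\CC(\cR_6)$, and their sizes are the multiplicities. If $Q\notin\cK$, all orbits are points. If $Q\in\cK$, then $D$ fixes $15$ lines and has six orbits of size two. The only involutions in $W(E_6)$ that fix at least $15$ lines are the reflections, and a reflection interchanges the opposite lines of a double-six.
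\end{proof}

\end{document}
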